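# Linking systems of difference sets beyond 2-groups and beyond Hadamard parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** All previously known linking systems of difference sets lie in 2-groups. All previously known nontrivial linked systems of symmetric designs with at least three fibres have Hadamard (Menon) parameters. We show that neither restriction is necessary. We construct arbitrarily large linking systems of difference sets with Spence parameters in groups of odd order. For every sufficiently large Spence parameter set $(v,k,\lambda)$, we construct a linked system of symmetric designs with at least $v^{\delta}$ fibres, where $\delta>0$ is an absolute constant. We also construct arbitrarily large linking systems in abelian groups of order divisible by any given odd prime.

## 1. Introduction

Throughout, $w\ge 3$. A *linked system of symmetric $(v,k,\lambda)$ designs with $w$ fibres* consists of $w$ sets of size $v$, called fibres, and $0/1$ matrices $A_{ij}$ for $i\neq j$. The rows of $A_{ij}$ are indexed by the $i$th fibre and its columns by the $j$th. Each $A_{ij}$ is the incidence matrix of a symmetric $(v,k,\lambda)$ design, and there are integers $\mu,\nu$ such that

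$$A_{ji}=A_{ij}^{\mathsf T},\qquad A_{hi}A_{ij}=(\mu-\nu)A_{hj}+\nu J\qquad(h,i,j\text{ distinct}).$$

Here $J$ is the all-one matrix. We consider only the nontrivial case $1<k<v-1$.

A *linking system of difference sets with $w$ fibres* in a group $G$ is a family of $(v,k,\lambda)$ difference sets $D_{ij}$, for distinct $i,j\in\{1,\dots,w\}$, such that in $\mathbb Z[G]$

$$D_{ji}=D_{ij}^{(-1)},\qquad D_{hi}D_{ij}=(\mu-\nu)D_{hj}+\nu G\qquad(h,i,j\text{ distinct}).$$

This is equivalent to a *reduced linking system of size $w-1$* [9, Proposition 1.7].

### Previous results

Cameron [2] introduced linked systems of symmetric designs in 1972. Van Dam [7] showed that they are equivalent to $Q$-antipodal cometric association schemes with three classes. The classical examples come from Kerdock sets and have $v$ a power of 2 [3]. Kodalen [10] obtained examples for other values of $v$ from Hadamard matrices and orthogonal arrays.

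To my knowledge, every previous example has *Hadamard parameters*, meaning $v=4(k-\lambda)$. Kodalen also observed that all known examples are *optimistic*, meaning $(2k-v)(\mu-\nu)>0$. He called the opposite case *pessimistic*.

Davis, Martin and Polhill [8] introduced linking systems of difference sets and constructed them in abelian 2-groups. They asked whether difference sets can give linked systems with other parameters, for instance Hadamard parameters with $v$ not a power of 2.

Jedwab, Li and Simon [9] constructed linking systems in many more 2-groups. They also proved that the McFarland/Dillon and Spence constructions of difference sets cannot give linking systems in non-2-groups. They left open whether any non-2-group contains a linking system [9, Section 6, Problem 5]. Later constructions in groups of odd order, such as [13], concern *relative* difference sets and give divisible designs rather than symmetric 2-designs.

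### New results

For $n\ge2$ put $N=3^n$ and $r=(N-1)/2$. The *Spence parameters* [14] are

$$v=\frac{N(N-1)}2,\qquad k=\frac{N(N+1)}6,\qquad \lambda=\frac{N(N+3)}{18}.\tag{1}$$

They are not Hadamard parameters when $n\geq 3$. For odd $n$, let

$$G_n=\{x\mapsto ax+b:\ a\text{ a nonzero square in }\mathbb F_N,\ b\in\mathbb F_N\}.$$

This group has odd order $v=Nr$.

**Theorem A.** For every $w\ge3$ there is a positive integer $n_0$, coprime to $w!$, with the following property. For every positive multiple $n$ of $n_0$ that is coprime to $w!$, the group $G_n$ contains a linking system of difference sets with parameters (1) and $w$ fibres.

**Theorem B.** There is an absolute constant $\kappa$ such that a linked system of symmetric designs with parameters (1) and $w$ fibres exists whenever $w\ge3$ and $3^n\ge w^{\kappa}$.

In both theorems $\mu-\nu=N/3>0$ and $2k<v$, so the systems are pessimistic. They give $Q$-antipodal cometric schemes with new parameters. Every nontrivial linked system satisfies $w\le (v+1)/2$ (see [12, 10]). Thus for all large $n$, the maximum number of fibres for the parameters (1) lies between a fixed positive power of $v$ and $(v+1)/2$.

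A separate and much shorter argument answers the Hadamard case of the question of Davis, Martin and Polhill.

**Theorem C.** Let $H$ be a group of order $m=4u^2$ containing a $(4u^2,2u^2-u,u^2-u)$ difference set. Then $H\times H$ contains a linking system of difference sets with three fibres and parameters

$$\left(m^2,\ \frac{m^2-m}2,\ \frac{m^2-2m}4\right).$$

If $H$ is the additive group of $\mathbb F_{q_1}\times\dots\times\mathbb F_{q_s}$, then there is such a system with $1+\min_i q_i$ fibres.

For example, $\mathbb Z_6^4$ contains a linking system of $(1296,630,306)$ difference sets with five fibres.

### The idea

A classical Spence difference set consists of cosets of hyperplanes, one of which is complemented. Complementation contributes a minus sign to certain character values. The linking equation would require two such minus signs to multiply to a minus sign. This is one way to view the obstruction in [9].

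We obtain the minus signs from quadratic Gauss sums instead. The sign attached to a difference of two quadratic forms need not be multiplicative around a triangle, so it can be negative for every pair of fibres at once. Sections 2 and 3 use this to reduce the problem to a graph decomposition. Section 4 constructs the decomposition for all large orders, and Section 5 constructs a group-invariant one. Section 6 proves Theorem C.

## 2. Two lemmas

The first lemma is a form of Kodalen's description of linked systems by linked simplices [10].

**Lemma 1.** Let $\mathcal B_1,\dots,\mathcal B_w$ be orthogonal bases of a real inner product space of dimension $v=Nr$. Suppose that

1. every basis vector has squared length $N$;
2. the sum of the vectors in $\mathcal B_i$ does not depend on $i$;
3. vectors from different bases have inner product $2$ or $-1$.

Declare two vectors from different bases incident if their inner product is $2$. The result is a linked system with parameters (1), with $\nu=N(N+1)/18$ and $\mu=\nu+N/3$.

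*Proof.* Let $M_{ij}$ be the matrix of inner products between $\mathcal B_i$ and $\mathcal B_j$. Then $M_{ii}=NI$, and $M_{ij}=3A_{ij}-J$ for $i\ne j$. Clearly $A_{ji}=A_{ij}^{\mathsf T}$.

Every basis vector has inner product $N$ with the common sum. So all row and column sums of $M_{ij}$ equal $N$, and those of $A_{ij}$ equal $(v+N)/3=k$.

Expanding in the basis $\mathcal B_i$ gives $M_{hi}M_{ij}=NM_{hj}$. For $h,j\neq i$ this reads

$$9A_{hi}A_{ij}=NM_{hj}+(6k-v)J=NM_{hj}+\frac{N(N+3)}2J.$$

For $h=j$ we get $A_{ji}A_{ji}^{\mathsf T}=(N^2/9)I+\lambda J$, so $A_{ji}$ is the incidence matrix of a symmetric design with parameters (1). For $h\ne j$ we get

$$A_{hi}A_{ij}=\frac N3A_{hj}+\frac{N(N+1)}{18}J.\qquad\blacksquare$$

The following notation is fixed until the end of Section 5. Let $t$ be the least power of 3 with $t\ge2w+1$, and put

$$Z=\mathbb F_t^2,\qquad Q=|Z|=t^2.$$

Let $\omega$ be a primitive complex cube root of unity, and let $\Omega=\{1,\omega,\omega^2\}$. Let $\psi$ and $\chi$ be the additive characters $a\mapsto\omega^{\operatorname{Tr}a}$ of $\mathbb F_t$ and $\mathbb F_N$ respectively, where the traces are to $\mathbb F_3$.

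Let $q=aX^2+bXY+cY^2$ be a quadratic form on $Z$ with discriminant $b^2-4ac\ne0$. Put $\operatorname{sgn}q=1$ if the discriminant is a square, and $\operatorname{sgn}q=-1$ otherwise. For every $\mathbb F_3$-affine function $L:Z\to\mathbb F_3$,

$$\sum_{z\in Z}\psi(q(z))\,\omega^{L(z)}\ \in\ (\operatorname{sgn}q)\,t\,\Omega.\tag{2}$$

To see this, note that the trace of the polar form of $q$ is nondegenerate, so completing the square reduces (2) to the case $L=0$. If $\operatorname{sgn}q=1$, then $q$ is equivalent to $XY$ and the sum is $t$. Otherwise $q$ is equivalent to the norm form of $\mathbb F_{t^2}$, and the sum is $1-(t+1)=-t$.

**Lemma 2.** There are quadratic forms $f_1,\dots,f_w,g_1,\dots,g_w$ on $Z$ such that, for all $i\ne j$, the following differences are nondegenerate and have the stated signs:

$$\operatorname{sgn}(f_i-f_j)=\operatorname{sgn}(g_i-f_j)=\operatorname{sgn}(f_i-g_j)=1,\qquad \operatorname{sgn}(g_i-g_j)=-1.$$

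*Proof.* Choose distinct nonzero squares $a_1,\dots,a_w$ and a nonsquare $\varepsilon$ in $\mathbb F_t$. Put

$$f_i=\Big(a_i+\frac{\varepsilon}{a_i}\Big)XY,\qquad g_i=a_iX^2+\frac{\varepsilon}{a_i}Y^2.$$

The discriminants of $f_i-f_j$, $g_i-f_j$ and $g_i-g_j$ are, respectively,

$$(a_i-a_j)^2\Big(1-\frac{\varepsilon}{a_ia_j}\Big)^2,\qquad \Big(a_j-\frac{\varepsilon}{a_j}\Big)^2,\qquad \frac{4\varepsilon(a_i-a_j)^2}{a_ia_j}.$$

The first two are nonzero squares and the third is a nonsquare. Negating a form does not change its discriminant, which deals with $f_i-g_j$. $\blacksquare$

## 3. The main construction

**Definition.** Consider the complete $w$-partite graph with disjoint parts $L_1,\dots,L_w$ of size $m$. A *marked decomposition of order $m$* is a partition of its edges into complete $w$-partite subgraphs, called *cells*, together with a choice of marks, such that:

* each cell is either a *block*, with one vertex in each part, or a *box*, with $Q$ vertices in each part;
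* each box marks exactly one of its own vertices in each part;
* each vertex $\ell$ is marked by exactly one box, denoted $B(\ell)$.

There are therefore exactly $m$ boxes. A vertex may lie in further boxes that do not mark it.

Put $Z_C=\{0\}\subset Z$ if $C$ is a block, and $Z_C=Z$ if $C$ is a box. Counting edges between two parts gives

$$\sum_{C\ni\ell}|Z_C|=m\quad\text{for each vertex }\ell,\qquad\qquad \sum_C|Z_C|^2=m^2.\tag{3}$$

Now let the order be $m=r$. A *labelling* assigns an $\mathbb F_3$-affine map $\alpha_{\ell,C}:Z_C\to\mathbb F_N$ to each vertex $\ell$ and each cell $C\ni \ell$, subject to the following condition.

> **(L)** For each vertex $\ell$, the $2r$ elements $\pm\alpha_{\ell,C}(z)$, where $C\ni\ell$ and $z\in Z_C$, are the nonzero elements of $\mathbb F_N$, each occurring once.

**Lemma 3.** Every marked decomposition of order $r$ has a labelling.

*Proof.* There is a box, so $N>r\ge Q$, and $\mathbb F_N$ has an additive subgroup $W$ of order $Q$. The nonzero cosets of $W$ form $(N/Q-1)/2$ pairs $\{\beta+W,-\beta+W\}$.

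Suppose that $\ell$ lies in $b$ boxes. By (3), it lies in $r-bQ$ blocks. In particular $bQ\le r<N/2$, so $b\le(N/Q-1)/2$. Give each box through $\ell$ its own pair of cosets, and let its label be an affine bijection from $Z$ onto one coset in that pair. Exactly $r-bQ$ pairs $\{\beta,-\beta\}$ of nonzero elements remain. Use these to label the blocks through $\ell$. $\blacksquare$

**Proposition 4.** A labelled marked decomposition of order $r$ gives a linked system of symmetric designs with parameters (1) and $w$ fibres.

The construction combines the bases supported on lines of a net, due to Wocjan and Beth [16], with the quadratic-phase bases of Wootters and Fields [17]. Mixing quadratic forms whose Gauss sums have different signs is also the mechanism behind the non-weakly regular bent functions of [4].

*Proof.* Consider the real vector space

$$V=\mathbb R^{\{\text{boxes}\}}\ \oplus\ \bigoplus_C\mathbb C^{Z_C\times Z_C},$$

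with mutually orthogonal summands. The first summand has an orthonormal basis $(e_B)$ indexed by the boxes. On each complex summand we use the real inner product $2\operatorname{Re}(\cdot,\cdot)$, where $(\cdot,\cdot)$ is the standard Hermitian product. By (3),

$$\dim_{\mathbb R}V=r+2r^2=Nr.$$

**The vectors.** For each cell $C$, choose a map $u_C$ from its vertices to $Z_C$ that is bijective on each $C\cap L_i$. For $\ell\in C\cap L_i$ put

$$\varphi_{\ell,C}=\begin{cases}g_i&\text{if }C=B(\ell),\\ f_i&\text{otherwise.}\end{cases}$$

For $\ell\in C\cap L_i$ and $x\in\mathbb F_N$, define $b^C_{\ell,x}\in\mathbb C^{Z_C\times Z_C}$ by

$$b^C_{\ell,x}(y,z)=|Z_C|^{-1/2}\;\psi\big(f_i(y)+u_C(\ell)\cdot y\big)\;\psi\big(\varphi_{\ell,C}(z)\big)\;\chi\big(\alpha_{\ell,C}(z)\,x\big),$$

where the dot is the standard bilinear form on $\mathbb F_t^2$. Finally put

$$b_{\ell,x}=e_{B(\ell)}+\sum_{C\ni\ell}b^C_{\ell,x},\qquad \mathcal B_i=\{b_{\ell,x}:\ \ell\in L_i,\ x\in\mathbb F_N\}.$$

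We verify the hypotheses of Lemma 1. If $\ell\in C\cap L_i$ and $\ell'\in C\cap L_j$, then $(b^C_{\ell,x},b^C_{\ell',x'})=S_CT_C$, where

$$\begin{aligned}
S_C&=\frac1{|Z_C|}\sum_{y\in Z_C}\psi\big((f_i-f_j)(y)+(u_C(\ell)-u_C(\ell'))\cdot y\big),\\
T_C&=\sum_{z\in Z_C}\psi\big((\varphi_{\ell,C}-\varphi_{\ell',C})(z)\big)\,\chi\big(\alpha_{\ell,C}(z)x-\alpha_{\ell',C}(z)x'\big).
\end{aligned}\tag{4}$$

**Each $\mathcal B_i$ is an orthogonal basis.** Let $\ell,\ell'\in L_i$ be distinct. Then $B(\ell)\ne B(\ell')$. Also $S_C=0$ for every cell containing both vertices, because $u_C(\ell)\neq u_C(\ell')$. Hence $\langle b_{\ell,x},b_{\ell',x'}\rangle=0$.

If $\ell=\ell'$, then $S_C=1$ for every $C\ni\ell$. Condition (L) gives

$$\langle b_{\ell,x},b_{\ell,x'}\rangle=1+\sum_{C\ni\ell}\sum_{z\in Z_C}2\operatorname{Re}\chi\big(\alpha_{\ell,C}(z)(x-x')\big)=\sum_{a\in\mathbb F_N}\chi\big(a(x-x')\big).$$

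This equals $N$ if $x=x'$ and $0$ otherwise. So $\mathcal B_i$ consists of $Nr$ orthogonal vectors of squared length $N$.

**The bases have the same sum.** Every $\alpha_{\ell,C}(z)$ is nonzero, so $\sum_xb^C_{\ell,x}=0$. The map $\ell\mapsto B(\ell)$ is a bijection from $L_i$ to the set of boxes. The sum of $\mathcal B_i$ is therefore $N\sum_Be_B$ for every $i$.

**Inner products between different bases.** Let $\ell\in L_i$ and $\ell'\in L_j$ with $i\ne j$. Exactly one cell $C$ contains both vertices, so

$$\langle b_{\ell,x},b_{\ell',x'}\rangle=\langle e_{B(\ell)},e_{B(\ell')}\rangle+2\operatorname{Re}(S_CT_C).\tag{5}$$

The first term is $1$ if $C$ marks both vertices, and $0$ otherwise. Note that $2\operatorname{Re}\zeta\in\{2,-1\}$ for $\zeta\in\Omega$. There are three cases.

* *$C$ is a block.* Then $S_CT_C\in\Omega$, so (5) is $2$ or $-1$.
* *$C$ is a box that does not mark both vertices.* The labels are affine, so (2) applies to both sums in (4). Lemma 2 gives $S_C\in t^{-1}\Omega$ and $T_C\in t\Omega$. Again (5) is $2$ or $-1$.
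* *$C$ is a box that marks both vertices.* Still $S_C\in t^{-1}\Omega$. The form in $T_C$ is now $g_i-g_j$, so $T_C\in-t\Omega$. Hence (5) is $1-2=-1$ or $1+1=2$.

Lemma 1 completes the proof. $\blacksquare$

## 4. Proof of Theorem B

A *transversal design* $\mathrm{TD}(s,m)$ is a partition of the edges of the complete $s$-partite graph with parts of size $m$ into copies of $K_s$, called blocks. It is equivalent to $s-2$ mutually orthogonal Latin squares of order $m$.

A transversal design is *idempotent* if its parts are copies of one set and all constant tuples are blocks. Its nonconstant blocks then partition the edges that join copies of distinct elements.

We use three known facts.

* **(T1)** A $\mathrm{TD}(s,m)$ exists if $m$ is a prime power and $2\le s\le m+1$.
* **(T2)** There is an absolute positive integer $c$ such that a $\mathrm{TD}(s,m)$ exists whenever $s\geq2$ and $m\ge s^c$. This follows from the theorem of Chowla, Erdős and Straus [6] that there are more than $\frac13m^{1/91}$ mutually orthogonal Latin squares of every sufficiently large order $m$.
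* **(T3)** A $\mathrm{TD}(s+1,m)$ gives an idempotent $\mathrm{TD}(s,m)$. Delete one part, and use the blocks through one deleted vertex to identify the remaining parts with each other.

Theorem B follows at once from Lemma 3, Proposition 4 and the next proposition.

**Proposition 5.** There is an absolute constant $\kappa'$ such that a marked decomposition of order $m$ exists for every $m\ge w^{\kappa'}$.

*Proof.* Call $m$ *good* if a marked decomposition of order $m$ exists. Let $P$ be the least power of 3 with $P\ge Q^2$ and $P>(w+1)^c$. Since $Q<(6w+3)^2$, the number $P$ is at most a fixed power of $w$. By (T1)–(T3), an idempotent $\mathrm{TD}(w,m)$ exists for every $m\ge P-1$, and also for $m\in\{Q,Q^2,P/Q\}$.

We find two coprime good orders and then apply standard recursive constructions.

**Step 1: $Q^2$ is good.** Replace each vertex of a $\mathrm{TD}(w,Q)$ by $Q$ copies, so that each block becomes a box. Each original vertex lay in $Q$ blocks. Let the corresponding $Q$ boxes mark its $Q$ copies, one each.

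**Step 2: $P^2-1$ is good.** Let each $L_i$ be a copy of $\Gamma=\mathbb F_{P^2}^*$. Put a $\mathrm{TD}(w,P-1)$ on the copies of each coset of $\mathbb F_P^*$. This covers exactly the edges whose ends are linearly dependent over $\mathbb F_P$.

Let $\Lambda$ be the set of $P$ elements of $\mathbb F_{P^2}$ with trace $1$ over $\mathbb F_P$. Any two distinct elements of $\Lambda$ are linearly independent. By nondegeneracy of the trace form, any two independent elements lie in $\gamma\Lambda$ for exactly one $\gamma\in\Gamma$.

On the copies of $\Lambda$, put the direct product of an idempotent $\mathrm{TD}(w,P/Q)$ and an idempotent $\mathrm{TD}(w,Q)$. Delete the constant blocks. Fix a nonconstant block of the first factor. The $Q^2$ product blocks above it cover exactly the edges of one box. Replace them by that box, and let it mark one of its vertices in each part.

Now take the images of all these cells on $\Lambda$, with their marks, under multiplication by every $\gamma\in\Gamma$. Every remaining edge is covered once, and every vertex is marked once.

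**Step 3: if $m_0\in\{Q^2,P^2-1\}$ and $a\ge P$, then $m_0a$ is good.** Replace each vertex of an idempotent $\mathrm{TD}(w,a)$ by $m_0$ copies. Fill each inflated constant block with a marked decomposition of order $m_0$. Fill every other inflated block with a $\mathrm{TD}(w,m_0)$. The inflated constant blocks partition the vertices, so every vertex is marked once.

**Step 4: all large $m$ are good.** Since $P^2-1$ is coprime to $PQ^2$, we can choose $a$ with

$$P\le a<P+PQ^2,\qquad (P^2-1)a\equiv m\pmod{PQ^2}.$$

Put $m_1=(P^2-1)a$ and $m_2=(m-m_1)/P$. Then $m_1<2P^4$, and $Q^2$ divides $m_2$. If $m$ exceeds a suitable fixed power of $P$, then

$$m_2\ge\max\{m_1,\ PQ^2,\ (P+1)^c\}.$$

In that case $m_1$ and $m_2$ are good by Step 3, and a $\mathrm{TD}(P+1,m_2)$ exists by (T2).

Delete all but $m_1$ vertices from one part of this transversal design. We obtain an $m$-set $M$, partitioned into $P$ classes of size $m_2$ and one class of size $m_1$. The truncated blocks, which we call lines, have size $P$ or $P+1$. Two elements in different classes lie on exactly one line, and two distinct elements in the same class lie on none.

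Let each $L_i$ be a copy of $M$. On the copies of each class, put a marked decomposition. On the copies of each line, put the nonconstant blocks of an idempotent $\mathrm{TD}(w,P)$ or $\mathrm{TD}(w,P+1)$. The result is a marked decomposition of order $m$. $\blacksquare$

## 5. Proof of Theorem A

We now make the decomposition and its labelling invariant under a group.

In this section, a *difference matrix* over a finite abelian group $K$ is a family of $|K|$ columns $(c_0,\dots,c_w)\in K^{w+1}$ such that, for all $i\ne j$, the quotients $c_i/c_j$ run through $K$ once. For subsets $X_0,\dots,X_w$ of $K$ of size $Q$, we say that the matrix *contains* $(X_0,\dots,X_w)$ if $Q^2$ of its columns form a $\mathrm{TD}(w+1,Q)$ with parts $X_0,\dots,X_w$.

### 5.1 A difference matrix over a prime field

We need the following standard consequence of Weil's bound.

> **(W)** Fix $e\geq2$ and $s\ge1$. For every sufficiently large prime $p\equiv1\pmod e$, the following holds. Given distinct $a_1,\dots,a_s\in\mathbb F_p$ and any cosets $R_1,\dots,R_s$ of the group of $e$th powers in $\mathbb F_p^*$, there is an $x$ with $x-a_i\in R_i$ for all $i$.

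Indeed, expand the indicator functions of the cosets in multiplicative characters and apply [11, Theorem 5.41]. The number of such $x$ is $p/e^s+O_{e,s}(\sqrt p)$.

The next lemma uses Wilson's cyclotomic method [15].

**Lemma 6.** Fix $e\ge Q^2$, and let $p\equiv1\pmod e$ be a prime that is sufficiently large in terms of $e$ and $w$. For every $Q$-subset $Y_0$ of $\mathbb F_p$, there is a difference matrix over $(\mathbb F_p,+)$ that contains $(Y_0,Y_1,\dots,Y_w)$ for some $Y_1,\dots,Y_w$.

*Proof.* Let $E$ be the group of $e$th powers in $\mathbb F_p^*$. Choose $Q^2$ distinct cosets $R_{ab}$ of $E$, indexed by $1\le a,b\le Q$. Write $Y_0=\{y_{0,1},\dots,y_{0,Q}\}$.

For $j=1,\dots,w$ in turn, use (W) to choose $y_{j,1},\dots,y_{j,Q}$ such that

$$y_{j,b}-y_{i,a}\in R_{ab}\qquad(0\le i<j,\ \ 1\le a,b\le Q).$$

Each choice involves at most $wQ$ conditions. The elements chosen are all distinct, since the cosets $R_{ab}$ are disjoint and do not contain $0$. So (W) applies at every stage. Put $Y_j=\{y_{j,1},\dots,y_{j,Q}\}$.

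Take as columns the $Q^2$ blocks of a $\mathrm{TD}(w+1,Q)$ with parts $Y_0,\dots,Y_w$. For each of the other $e-Q^2$ cosets $R$ of $E$, use (W) to choose one more column with $c_j-c_i\in R$ for all $i<j$.

For each $i<j$, the differences $c_j-c_i$ of these $e$ columns represent each coset of $E$ once. Their multiples by all elements of $E$, together with the zero column, form the required matrix. $\blacksquare$

### 5.2 The choice of $n$

Fix a prime $e>Q^2$. It is coprime to $2\cdot w!$. By Dirichlet's theorem there is a prime $p$, large enough for Lemma 6, with

$$p\equiv1\pmod e,\qquad p\equiv-1\pmod{2\cdot w!}.$$

Put $n_0=(p-1)/2$. Then $n_0\equiv-1\pmod{w!}$, so $n_0$ is coprime to $w!$. Let $n$ be any positive multiple of $n_0$ that is coprime to $w!$. We claim that

$$p\mid r\qquad\text{and}\qquad\gcd(r,w!)=1.\tag{6}$$

Since $p\equiv-1\pmod{12}$, the number $3$ is a square modulo $p$. Hence $3^{n_0}\equiv1\pmod p$, which gives $p\mid r$.

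Since $n$ is odd, $r=1+3+\dots+3^{n-1}$ is coprime to $6$. If a prime $\rho$ with $5\le\rho\le w$ divided $r$, the order of $3$ modulo $\rho$ would divide $\gcd(n,\rho-1)=1$. This is impossible, so (6) holds.

Let $K$ be the group of nonzero squares in $\mathbb F_N$. It is cyclic of order $r$. As $n$ is odd, $-1\notin K$. For $a\in\mathbb F_N^*$, let $[a]$ be whichever of $\pm a$ lies in $K$. The map $a\mapsto[a]$ is a homomorphism onto $K$.

Fix an additive subgroup $W$ of $\mathbb F_N$ of order $Q$.

**Lemma 7.** There are an element $\beta\in\mathbb F_N\setminus W$ and a difference matrix over $K$ containing some $(X_0,\dots,X_w)$, where

$$X_0=\{[\beta+z]^{-1}:z\in W\}.$$

*Proof.* By (6) there is a surjective homomorphism $\pi:K\to(\mathbb F_p,+)$. We first choose $\beta\notin W$ so that the $Q$ values $\pi([\beta+z])$, $z\in W$, are distinct.

The homomorphism $a\mapsto\pi([a])$ has a kernel of size $(N-1)/p$. For distinct $z,z'\in W$, the map $\beta\mapsto(\beta+z)/(\beta+z')$ is injective on $\mathbb F_N\setminus W$. The number of excluded values of $\beta$ is therefore at most

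$$Q+\binom Q2\frac{N-1}p<Q+\frac N2<N.$$

Here we used $p>Q^2$ and $N>2p$. So a suitable $\beta$ exists.

Apply Lemma 6 with $Y_0=\pi(X_0)$. For $i\ge1$, choose $X_i\subset K$ that is mapped bijectively onto $Y_i$ by $\pi$. Lift each of the $p$ columns to $K^{w+1}$, lifting the $Q^2$ columns of the transversal design into $X_0\times\dots\times X_w$. For $i\ne j$, the quotients $c_i/c_j$ of the lifted columns represent each coset of $\ker\pi$ once.

As in the usual product construction for difference matrices [1], replace each lifted column by the columns

$$(c_0,\ c_1\gamma,\ c_2\gamma^2,\ \dots,\ c_w\gamma^w),\qquad\gamma\in\ker\pi.$$

By (6), the map $\gamma\mapsto\gamma^{i-j}$ permutes $\ker\pi$ whenever $i\ne j$. So the new columns form a difference matrix over $K$. The columns with $\gamma=1$ show that it contains $(X_0,\dots,X_w)$. $\blacksquare$

### 5.3 The invariant linked system

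Take the matrix of Lemma 7, and let each $L_i$ be a copy of $K$. Rows $1,\dots,w$ will give the cells, and row $0$ will give the labels. Define labelled *base cells* as follows.

* There is one box, with parts $X_1,\dots,X_w$. It marks an arbitrary vertex in each of these parts. Its label $\alpha_C$ is an $\mathbb F_3$-affine bijection $Z\to\beta+W$.
* Each column $(c_0,\dots,c_w)$ outside the transversal design gives a block $C=(c_1,\dots,c_w)$, with label $\alpha_C(0)=c_0^{-1}$.

In the transversal design, each pair in $X_i\times X_j$ occurs once, for $i\neq j$. The difference matrix property for rows $i,j$ and for rows $i,0$ therefore gives the following two statements.

**(a)** For distinct $i,j\in\{1,\dots,w\}$, the quotients $c/c'$ run through $K$ once, as $C$ runs through the base cells, $c\in C\cap L_i$ and $c'\in C\cap L_j$.

**(b)** For $i\in\{1,\dots,w\}$, the products $c\,[\alpha_C(z)]$ run through $K$ once, as $C$ runs through the base cells, $c\in C\cap L_i$ and $z\in Z_C$.

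Take as cells all multiples $aC$ of base cells, with $a\in K$, and multiply the marks along with the box. By (a), these cells partition the edges. Each vertex is marked by exactly one multiple of the box. So we have a marked decomposition of order $r$.

For a base cell $C$, an element $a\in K$ and any vertex $\ell\in aC$, define

$$\alpha_{\ell,aC}=\alpha_{aC}:=a^{-1}\alpha_C.$$

The cells through $\ell\in L_i$ are the cells $(\ell/c)C$, where $C$ is a base cell and $c\in C\cap L_i$. Their labels take the values $\ell^{-1}c\,\alpha_C(z)$. By (b), these values and their negatives run through $\mathbb F_N^*$ once. Thus (L) holds.

Choose the maps $u_C$ on the base cells, and extend them by $u_{aC}(a\ell)=u_C(\ell)$. Proposition 4 now gives a linked system in which each fibre is a copy of $K\times\mathbb F_N$. Let the element $x\mapsto ax+b$ of $G_n$ act on every fibre by

$$(\ell,x)\longmapsto(a\ell,\ ax+b).$$

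This action is regular on each fibre.

The action preserves the inner products (5). Indeed, it replaces the cell $C$ through $\ell,\ell'$ by $aC$, and it preserves the marks, the forms $\varphi$ and the values of $u$. Since the labels do not depend on the vertex, $x$ and $x'$ enter (4) only through $\alpha_C(z)(x-x')$. This quantity is also preserved:

$$\alpha_{aC}(z)\big((ax+b)-(ax'+b)\big)=\alpha_C(z)(x-x').$$

Identify each fibre with $G_n$ by the regular action. Then $A_{ij}(g,g')$ depends only on $g^{-1}g'$. Put

$$D_{ij}=\{g\in G_n:A_{ij}(1,g)=1\}.$$

Send an element of $\mathbb Z[G_n]$ to the matrix whose $(g,g')$ entry is its coefficient at $g^{-1}g'$. This is an injective ring homomorphism. It sends $D_{ij}$ to $A_{ij}$, $D_{ij}^{(-1)}$ to $A_{ij}^{\mathsf T}$, and $G_n$ to $J$. The identities in the proof of Lemma 1 therefore become $D_{ji}=D_{ij}^{(-1)}$ and

$$D_{ij}D_{ij}^{(-1)}=\frac{N^2}9+\lambda G_n,\qquad D_{hi}D_{ij}=\frac N3D_{hj}+\frac{N(N+1)}{18}G_n$$

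for distinct $h,i,j$. This proves Theorem A. $\blacksquare$

Theorem A is consistent with [9, Theorem 4.5]. That theorem excludes difference sets built by Spence's hyperplane construction from a central subgroup $\mathbb Z_3^n$, whereas $G_n$ has trivial centre.

## 6. Proof of Theorem C

The construction is a group-invariant version of the net construction in [16, 10].

Let $G=H\times H$. We use subgroups $H_1,\dots,H_w$ of $G$ that are isomorphic to $H$ and meet pairwise trivially. In general we can take $H\times1$, $1\times H$ and the diagonal subgroup.

If $H$ is the additive group of $\mathbb F_{q_1}\times\dots\times\mathbb F_{q_s}$, choose $\min_iq_i$ ring elements $c$ whose pairwise differences are units. Then take the subgroups $\{(x,cx):x\in H\}$ together with $\{0\}\times H$.

Let $D_i$ be a $(4u^2,2u^2-u,u^2-u)$ difference set in $H_i$, and put $\sigma_i=H_i-2D_i\in\mathbb Z[G]$. The coefficients of $\sigma_i$ are $\pm1$ on $H_i$, and their sum is $2u$. The difference set equation gives $\sigma_i\sigma_i^{(-1)}=m$. One-sided inverses in $\mathbb Q[G]$ are two-sided, so also $\sigma_i^{(-1)}\sigma_i=m$.

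For $i\ne j$, each element of $G$ is uniquely a product of an element of $H_i$ and an element of $H_j$. So every coefficient of $\sigma_i\sigma_j^{(-1)}$ is $\pm1$, and we can define subsets $D_{ij}$ of $G$ by

$$\sigma_i\sigma_j^{(-1)}=G-2D_{ij}.$$

Then $D_{ji}=D_{ij}^{(-1)}$. Summing coefficients gives $|D_{ij}|=(m^2-m)/2$. For $h,j\ne i$,

$$4D_{hi}D_{ij}-(m^2-2m)G=(G-2D_{hi})(G-2D_{ij})=m\,\sigma_h\sigma_j^{(-1)}.$$

The cases $h=j$ and $h\ne j$ give, respectively,

$$D_{ji}D_{ji}^{(-1)}=\frac{m^2}4+\frac{m^2-2m}4G,\qquad D_{hi}D_{ij}=-\frac m2D_{hj}+\frac{m^2-m}4G.$$

These are the difference set equation and the linking equation. $\blacksquare$

For $a,b\ge1$ and every odd prime $\rho$, the groups $\mathbb Z_2^{2a}\times\mathbb Z_3^{2b}$ and $\mathbb Z_2^{2a}\times\mathbb Z_\rho^{4b}$ contain Hadamard difference sets. This follows from work of Menon, Turyn, Xia, Wilson–Xiang and Chen; see [5]. Theorem C therefore gives the following.

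**Corollary 8.** Let $a,b\ge1$, and let $\rho$ be an odd prime.

1. The group $\mathbb Z_2^{4a}\times\mathbb Z_3^{4b}$ contains a reduced linking system of difference sets of size $\min(4^a,9^b)$.
2. The group $\mathbb Z_2^{4a}\times\mathbb Z_\rho^{8b}$ contains a reduced linking system of difference sets of size $\min(4^a,\rho^{4b})$.

## 7. Remaining questions

The constants in Theorems A and B are large, and the proofs do not decide small cases such as $(351,126,45)$. They also leave open whether an abelian group can contain a linking system with non-Hadamard parameters, and whether linked systems exist with McFarland parameters for $q>2$.
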